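# Exact Bloch-Zener tunneling through two merging Dirac cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle accelerated through two Dirac cones is usually described by two independent Landau-Zener events, a picture that fails when the cones merge. We solve the problem for every merging gap, transverse momentum and strength of the force. The Stückelberg phases on the two sides of the transition determine each other through a pair of real integral equations, whose only input is the classical action. We prove that their solution is unique, that it gives the exact tunneling probability, and that iteration converges geometrically and uniformly over the whole phase diagram. The interference pattern then obeys exact laws. Each fringe contains exactly one point of complete transfer, this point lies in the gapless phase, and all fringes carry the same integrated weight.

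*Introduction.—* Two Dirac points of opposite Berry phase can be brought together until they annihilate and leave a gap. This transition was detected in an optical lattice by counting the atoms promoted to the upper band during a Bloch oscillation [1]. Lim, Fuchs and Montambaux [2] explained the data with the universal Hamiltonian of the merging [3]. For a force along the line joining the cones, they combined two Landau-Zener (LZ) events into a Stückelberg interferometer. This requires well separated cones, and so excludes the transition itself. Their later study [4] covered the remaining region numerically and in the diabatic and adiabatic limits, and proposed an interpolation whose phase was only partly known.

The same problem is known in collision theory as the parabolic model [5]. Zhu and Nakamura expressed its scattering matrix through one Stokes constant, and obtained this constant as a convergent series generated by a five-term recursion [6]. They also gave compact approximations, which are delicate to use at the merging point [7]. Other work provides Heun-function solutions [8] and rigorous asymptotics in limiting regimes [9]. To our knowledge, none of these results controls the error uniformly over the phase diagram, or describes the full interference pattern exactly.

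In this letter, we do both. We give an exact solution in terms of the classical action alone, with an explicit error bound at each step of its iteration. We then show that the independent-cone formula of Ref. [2] becomes exact after a global, measure-preserving change of variables. Proofs are given in the Appendix.

*Universal Hamiltonian under a constant force.—* We start from $\mathcal H=(\Delta_*+q_y^2/2m^*)\sigma_x+c_xq_x\sigma_y$, with $\hbar=1$. There are two cones for $\Delta_*<0$ (D phase) and a gap for $\Delta_*>0$ (G phase). A force along the merging direction gives $q_y=Ft$. In units of $E_0=(F^2/2m^*)^{1/3}$, and after a fixed pseudospin rotation [4],

$$
i\dot\psi=[(t^2+d)\sigma_z+k\sigma_x]\psi,\qquad d=\frac{\Delta_*}{E_0},\quad k=\frac{c_x|q_x|}{E_0}. \tag{1}
$$

We seek the probability $P(d,k)$ to pass from the lower band at $t=-\infty$ to the upper band at $t=+\infty$. It vanishes at $k=0$, so we take $k>0$. Two positive actions enter the solution:

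$$
A(d,k)=\int_0^\infty\Big[\sqrt{(t^2+d)^2+k^2}-(t^2+d)\Big]\mathrm dt,\qquad B(d,k)=A(-d,k). \tag{2}
$$

The combination $A+iB$ is the complex adiabatic phase of Ref. [4]. Both actions scale as $1/F$, and $R=\max(A,B)$ is comparable to $(d^2+k^2)^{3/4}$.

*Exact tunneling probability.—* Let $S$ be the sawtooth $S(x)=\pi/2-(x\bmod\pi)$ for $x\ge0$, extended by $S(x)=\pi/2$ for $x<0$. Consider, for $\lambda>0$,

$$
\begin{aligned}
\phi_+(\lambda)&=A\lambda+\frac1\pi\int_0^\infty\frac{\lambda\,S(\phi_-(\mu))}{\lambda^2+\mu^2}\,\mathrm d\mu,\\
\phi_-(\lambda)&=B\lambda+\frac1\pi\int_0^\infty\frac{\lambda\,S(\phi_+(\mu))}{\lambda^2+\mu^2}\,\mathrm d\mu .
\end{aligned}\tag{3}
$$

Our main result is the following. *For every real $d$ and every $k>0$, Eqs. (3) have exactly one real measurable solution. If*

$$
\ln U=B+iA-\frac1\pi\int_0^\infty\Big[\frac{S(\phi_+(\mu))}{\mu+1}+\frac{S(\phi_-(\mu))}{\mu+i}\Big]\mathrm d\mu, \tag{4}
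$$

*where the integral converges as an improper integral, then*

$$
P=4p(1-p)\sin^2\phi,\qquad p\equiv e^{-2\pi\delta}=\frac1{1+|U|^2},\qquad \phi=\operatorname{Im}\ln U=\phi_+(1). \tag{5}
$$

Here $p$ is the exact counterpart of the single-cone LZ probability, and it remains defined when there are no cones. The function $\phi_+(\lambda)$ is the Stückelberg phase at force $F/\lambda$, and $\phi_-(\lambda)$ is the same phase for the opposite merging gap $-\Delta_*$. The D and G phases therefore determine each other. At the transition $A=B$, and a single equation remains. Since $|S|\le\pi/2$, one has $|\phi-A|\le\pi/4$ everywhere.

As a check, let $F\to\infty$. Equations (3) reduce to $\phi_\pm=(\pi/2-\phi_\mp)/2$, so $\phi=\pi/6$ and $S=\pi/3$. Equation (4) then gives $P\propto F^{-4/3}$, the scaling of diabatic perturbation theory [4].

*Solution by iteration.—* Start from $\phi_+=A\lambda$ and $\phi_-=B\lambda$, and iterate Eqs. (3) $n$ times. Let $U_n$ and $P_n$ be the resulting values of Eqs. (4) and (5). The iteration is a contraction with constant

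$$
\rho=\frac12+\frac{\sqrt3}{2\pi}<0.78,
$$

independent of $d$ and $k$. For all $n\ge0$,

$$
|P-P_n|\le\tfrac5{12}\,\rho^n\,[\Theta(A)+\Theta(B)],\qquad \Theta(a)=\min\Big(1,\frac\pi a\Big)\Big(2+\Big|\ln\frac a\pi\Big|\Big). \tag{6}
$$

Moreover, there is an absolute constant $C$ such that

$$
\sup_{d\in\mathbb R,\;k>0}|P-P_n|\le C(n+1)\rho^n. \tag{7}
$$

The starting value has a closed form. For $G(\nu)=\Gamma(\nu)e^\nu\nu^{1/2-\nu}/\sqrt{2\pi}$, Stieltjes' formula reads $\ln G(\nu)=\pi^{-1}\int_0^\infty S(\pi x)\,\mathrm dx/(x+\nu)$ when $|\arg\nu|<\pi$. Hence $U_0=e^{B+iA}/[G(A/\pi)G(iB/\pi)]$. With $\delta_0=B/\pi$, this means

$$
|U_0|^2=\frac{e^{2B}-1}{G(A/\pi)^2},\qquad \arg U_0=A+\frac\pi4+\delta_0(\ln\delta_0-1)+\arg\Gamma(1-i\delta_0). \tag{8}
$$

Deep in the D phase, $G(A/\pi)\to1$ and $\delta_0\simeq k^2/(4\sqrt{|d|})$, and the coherent formula of Ref. [2] is recovered. Gamma-function corrections of this kind are familiar from semiclassical work [5,6]. Here they form the first member of a convergent sequence, and they satisfy

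$$
|P-P_0|\le C\,\frac{\ln^2R}{R}\qquad(R\ge2) \tag{9}
$$

in every direction of the $(d,k)$ plane.

*Geometry of the Stückelberg fringes.—* Our second result concerns the exact parameters of Eq. (5). *The map $(d,k)\mapsto(\delta,\phi)$ is a diffeomorphism from the half-plane $k>0$ onto the quadrant $\delta>0$, $\phi>0$, and*

$$
\frac{\partial(\delta,\phi)}{\partial(d,k)}=k. \tag{10}
$$

The zeros of $P$ are therefore the smooth curves $\phi=N\pi$, one for each $N\ge1$. They cut the half-plane into fringes $\mathcal F_N=\{(N-1)\pi<\phi<N\pi\}$, which obey three laws.

(i) Each fringe contains exactly one point with $P=1$, located at $p=1/2$ and $\phi=(N-\frac12)\pi$. It contains no other critical point of $P$. This follows from Eq. (5), because $(\delta,\phi)$ are global coordinates.

(ii) All these points lie in the D phase: $P<1$ whenever $d\ge0$.

(iii) With the measure $k\,\mathrm dk\,\mathrm dd$, the values of $P$ are distributed identically in all fringes. In particular,

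$$
\iint_{\mathcal F_N}P\,k\,\mathrm dk\,\mathrm dd=\int_0^\infty4p(1-p)\,\mathrm d\delta\int_0^\pi\sin^2\phi\,\mathrm d\phi=\frac12. \tag{11}
$$

This includes the first fringe, where the cones are not independent.

*Consequences for experiments.—* The transferred fraction $\xi_y=\langle P\rangle$ of Ref. [2] is an average over $q_x$. Since Eq. (7) is uniform, it also bounds $|\xi_y-\langle P_n\rangle|$, for any cloud and on both sides of the transition. A staggered potential $\pm\Delta/2$ is included by setting $k=(c_x^2q_x^2+\Delta^2/4)^{1/2}/E_0$.

A coherent, momentum-resolved measurement could test the fringe laws. For $\Delta=0$, Eq. (11) says that the integral of $P\,q_x$ over $q_x>0$ and $\Delta_*$ equals $F^2/(4m^*c_x^2)$ in every fringe. Law (i) shows that tuning $\Delta_*$ and $q_x$ to increase the transfer meets no secondary maximum. By law (ii), complete transfer certifies that Dirac points are present.

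*Discussion.—* Several ingredients come from earlier work. The form (5), with $U$ a Stokes constant, is due to Zhu and Nakamura [6]. Turning a functional relation and the location of zeros into integral equations is the method of exact quantization and of the ODE/IM correspondence [10]. Avila proved convergence of such a scheme for homogeneous potentials [11]. Thermodynamic Bethe ansatz systems for the WKB periods of related differential equations were derived and tested numerically in Ref. [12].

Our Fourier transformation is of the type used by Buslaev and Grecchi [13], and the curves $P=0$ are related to the spectral loci of Ref. [14]. The cubic relation (A4) below is the monodromy relation of Painlevé II. The local identity (10) reflects the known symplectic nature of monodromy maps [15], although we prove it directly.

What is new is the closed system (3)–(4) for the tunneling probability, its uniqueness and uniform convergence, and the global coordinates with the laws (i)–(iii). These results concern the infinite sweep (1), and do not include lattice corrections or an oblique force. The error bounds are absolute, not relative. The constant $C$ is not evaluated, so Eq. (6) is the bound to use when a number is needed.

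*Conclusion.—* Tunneling through two merging Dirac cones is fixed exactly by two classical actions and one contraction. The Stückelberg interferometer survives the disappearance of the cones, with a modified splitting probability and phase. It would be interesting to find the corresponding equations for an oblique force, where the real-zero property used below is not available in the same form.

## Appendix

### I. Reduction to a real equation

For complex $(d,k)$, consider

$$
f''=Qf,\qquad Q(z)=4(z+d)-k^2/z. \tag{A1}
$$

By standard asymptotic theory [16], there is a unique solution with

$$
f\sim\sqrt{\pi/2}\;z^{-1/4}\exp\big(-\tfrac43z^{3/2}-2dz^{1/2}\big),\qquad z\to\infty,\quad|\arg z|<\pi. \tag{A2}
$$

It is entire in $(d,k)$, and (A2) may be differentiated. Near the origin,

$$
f=f(0)(1-k^2z\ln z)+\gamma z+O(z^2\ln z). \tag{A3}
$$

Define $b(d,k)=kf(0)$. This function is entire, odd in $k$, and real for real arguments. At $k=0$ one has $f=\alpha(z+d)$, where $\alpha(x)=4^{1/3}\pi\operatorname{Ai}(4^{1/3}x)$.

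**Tunneling amplitude.** We show that $P=b^2$ for real $(d,k)$. Put $\Phi=\frac23t^3+2dt$ and $\psi=(a_1e^{-i\Phi/2},a_2e^{i\Phi/2})$. In every sufficiently narrow sector at $t=\infty$, Eq. (1) has a basis of solutions of the forms

$$
(a_1,a_2)=\big(O(t^{-2})e^{i\Phi},\,1+O(t^{-1})\big),\qquad (a_1,a_2)=\big(1+O(t^{-1}),\,O(t^{-2})e^{-i\Phi}\big).
$$

The solution recessive in $2\pi/3<\arg t<\pi$ keeps the first form throughout $\pi/3<\arg t<4\pi/3$ [17]. It is therefore the physical solution, and $P=|a_1(+\infty)|^2$.

The function $\chi=e^{i\Phi}a_2$ satisfies

$$
\dot a_1=-ik\chi,\qquad\dot\chi=2i(t^2+d)\chi-ika_1.
$$

It is $O(|e^{i\Phi}|+|t|^{-2})$ in the upper half-plane, and $\chi\sim e^{i\Phi}$ in a sector around the positive imaginary axis. For $z\ge0$, define

$$
\hat\chi(z)=\int_{\mathbb R+iy}e^{2izt}\chi\,\mathrm dt .
$$

This integral is independent of $y>0$ and continuous in $z$, and $\hat\chi(0)=ia_1(+\infty)/k$.

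For $z>0$, bend the ends of the contour to $\arg t=5\pi/6$ and $\pi/6$. We may then differentiate under the integral and integrate by parts. The first equation gives $\hat a_1=k\hat\chi/2z$, and the second becomes (A1) for $\hat\chi$.

For large $z$, choose $y=\sqrt{z+d}$ and write $t=\tau+iy$. Then $i\Phi+2izt=-\frac43y^3-2y\tau^2+\frac{2i}3\tau^3$. The $O(|t|^{-2})$ term contributes only $O(e^{-2zy})$, so Laplace's method gives $\hat\chi\sim\sqrt{\pi/2y}\,e^{-4y^3/3}$. This is (A2). Hence $\hat\chi=f$ and $a_1(+\infty)=-ib$.

**Functional relation.** Let $\omega=e^{2\pi i/3}$. Denote by $b_j$, $f_j$ and $\gamma_j$ the values of $b$, $f(0)$ and $\gamma$ at $(\omega^jd,\omega^jk)$. The function $f(\omega z;\omega d,\omega k)$ also solves (A1). Computing its Wronskian with $f$ from (A3) and from (A2) gives

$$
f_0\big(\omega\gamma_1-\tfrac{2\pi i}3k^2f_1\big)-\gamma_0f_1=2\pi e^{-i\pi/6}.
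$$

With $m_j=\omega^j\gamma_j/f_j$, this identity and its rotations read $m_{j+1}-m_j=2\pi ik^2[\frac13+(b_jb_{j+1})^{-1}]$. Summing over $j$ modulo 3, and extending by continuity to the zeros of the $b_j$, we find

$$
b_0+b_1+b_2+b_0b_1b_2=0. \tag{A4}
$$

For real $(d,k)$ one has $b_2=\bar b_1$. Defining $U=-ib_1$, we obtain

$$
b=\frac{2\operatorname{Im}U}{1+|U|^2}. \tag{A5}
$$

This gives the form (5). It remains to show that this $U$ obeys Eqs. (3) and (4).

**Zeros.** Fix real $d$ and $k>0$, and let $\beta(\zeta)=b(\zeta d,\zeta k)$. Near the origin, $\beta\simeq k\alpha(0)\zeta$. At any other zero, $f(0)=0$. Multiplying (A1) by $\bar f$ and integrating over $z>0$ then gives

$$
I_0+4dI_1\zeta-k^2I_2\zeta^2=0,
$$

where $I_0=\int(|f'|^2+4z|f|^2)$, $I_1=\int|f|^2$ and $I_2=\int|f|^2/z$. The discriminant is positive, so *all zeros of $\beta$ are real*.

For $\zeta>0$, the function $U(\zeta)=-i\beta(\omega\zeta)$ therefore has a continuous argument, which starts at $\pi/6$. We call it $\phi_+(\lambda)$, with $\lambda=|\zeta|^{3/2}$. By (A5), $\beta(\zeta)=0$ exactly when $\phi_+\in\pi\mathbb Z$. At such a point, integrating $(f\,\partial_\zeta f'-f'\partial_\zeta f)'=f^2\partial_\zeta Q$ gives

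$$
f'(0)\,\partial_\zeta f(0)=4dI_1-2k^2\zeta I_2=-(I_0+k^2\zeta^2I_2)/\zeta<0.
$$

The Wronskian identity gives $U=-2\pi\zeta k/f'(0)$ there, so $U\beta'>0$. Equation (A5) also gives $\beta'=2U\partial_\zeta\phi_+/(1+U^2)$. Hence the zero is simple, and $\phi_+$ crosses multiples of $\pi$ only upwards. It follows that $\phi_+>0$, and that $\beta$ has $\lfloor\phi_+/\pi\rfloor$ zeros in $(0,\zeta]$.

Define $\phi_-$ in the same way for $(-d,k)$. Since $b(-\zeta d,\zeta k)=-\beta(-\zeta)$, the integer $\lfloor\phi_-/\pi\rfloor$ counts the zeros of $\beta$ in $[-\zeta,0)$. Moreover, $\arg[-i\beta(e^{i\pi/3}\zeta)]=-\phi_-$.

**Growth and asymptotics.** We use the Liouville-Green theorem [16, Ch. 6, Thm. 11.1]. If $\operatorname{Re}\sqrt Q>0$ on $[z,\infty)$, the recessive solution is proportional to $Q^{-1/4}e^{-\int\sqrt Q}(1+\epsilon)$, where

$$
|\epsilon|,\ |Q^{-1/2}\epsilon'|\le e^V-1,\qquad V=\int_z^\infty|Q^{-1/4}(Q^{-1/4})''|.
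$$

Let $z_0$ be a large fixed multiple of $1+|d|+|k|$. The theorem bounds $f(z_0)$ and $f'(z_0)$ by $\exp O(z_0^{3/2})$. On $[0,z_0]$,

$$
f(z)=f(z_0)+(z-z_0)f'(z_0)+\int_z^{z_0}(y-z)Q(y)f(y)\,\mathrm dy, \tag{A6}
$$

and the kernel is bounded by $y|Q(y)|$. Gronwall's inequality gives $|b|\le\exp O(z_0^3)$. Thus $b$ has finite order.

Let $\Omega$ be the open cone of complex $(d,k)$ with $\operatorname{Im}k>0$ and $Q(z)\notin(-\infty,0]$ for all $z>0$. On $\Omega$, the function

$$
J=\int_0^\infty\big(\sqrt Q-2\sqrt z-d/\sqrt z\big)\,\mathrm dz
$$

is analytic and homogeneous of degree $3/2$. We claim that

$$
-ib(rd,rk)=e^{J(rd,rk)}\,[1+o(1)]\qquad(r\to+\infty), \tag{A7}
$$

uniformly for $(d,k)$ in compact subsets of $\Omega$.

At the parameters $(rd,rk)$, put $z=x/r^2$ and $\kappa=-ik$. The integrand of $V$ is $O(z^{-3/2})$ at $r=1$, so scaling gives $V=O(x^{-1/2})$ uniformly in $r$. With the normalization (A2),

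$$
f=\sqrt\pi\,e^{J}Q^{-1/4}e^{-\int_0^z\sqrt Q}\,[1+O(x^{-1/2})]\qquad(x\ge1).
$$

The functions $r\kappa e^{-J}f$ and their $x$-derivatives are thus bounded at fixed $x$. Every subsequential limit solves $u_{xx}=\kappa^2u/x$ and behaves as $\sqrt{\pi\kappa}\,x^{1/4}e^{-2\kappa\sqrt x}$ at infinity. It is therefore the Bessel solution $2\kappa\sqrt x\,K_1(2\kappa\sqrt x)$, which equals 1 at $x=0$. By (A6), written in the variable $x$, the convergence extends to $x=0$. This proves (A7).

Now let $d$ be real and $k>0$. Then $\zeta(d,k)\in\Omega$ for $\operatorname{Im}\zeta>0$, because $Q=-x$ with $x\ge0$ is a quadratic equation in $\zeta$ with real roots. On this half-plane, $J$ is a constant times $\zeta^{3/2}$.

As $\zeta\to1$, the root $\sqrt Q$ tends to $-i\sqrt{-Q}$ where $Q<0$. The integral of $\sqrt{-Q}$ over that interval is twice the area of $\{z,t>0:4t^2<-Q(z)\}$. Integrating over $z$ first shows that it equals $A$, so $\operatorname{Im}J\to-A$. As $\zeta\to-1$, the root has the opposite sign and $\operatorname{Im}J\to B$. These two limits fix the constant:

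$$
J(\zeta d,\zeta k)=-(B+iA)\zeta^{3/2}. \tag{A8}
$$

### II. Contraction

In this section, primes denote derivatives in $\theta=\ln\lambda$. Put $\varepsilon_+=\phi_+-A\lambda$ and $\varepsilon_-=\phi_--B\lambda$. Equations (3) become

$$
\varepsilon_+=T_B\varepsilon_-,\qquad\varepsilon_-=T_A\varepsilon_+,\qquad T_a\varepsilon=\mathcal K*S(ae^\theta+\varepsilon),\qquad\mathcal K=\frac1{2\pi\cosh\theta}.
$$

Write $[\eta]=|\eta|+|\eta'|=\max_\pm|\eta\pm\eta'|$ and $\|\eta\|=\sup_\theta[\eta]$. The functions $\mathcal K\pm\mathcal K'$ are positive and have integral $1/2$. Each has a single maximum, of height $3\sqrt3/8\pi$. Hence

$$
\|\mathcal K*g\|\le\tfrac12\sup|g|,\qquad\|\mathcal K'*g\|\le\tfrac{3\sqrt3}{4\pi}\sup|g|. \tag{A9}
$$

All solutions and all iterates lie in the convex set $\mathcal C=\{\mathcal K*g:|g|\le\pi/2\}$. By (A9), its elements satisfy $\|\varepsilon\|\le\pi/4$ and $\|\varepsilon'\|\le\pi/4$.

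Let $\varepsilon_0,\varepsilon_1\in\mathcal C$, $\eta=\varepsilon_1-\varepsilon_0$, $x=ae^\theta$ and $w(x)=\min(1,\pi/x)$. The key estimate is that, as distributions,

$$
S(x+\varepsilon_1)-S(x+\varepsilon_0)=g_1+g_2',\qquad|g_1|\le w(x)[\eta],\quad|g_2|\le\tfrac23w(x)[\eta]. \tag{A10}
$$

To prove it, let $\varphi=x+\varepsilon_0+\tau\eta$ with $0\le\tau\le1$, and put $u=\varphi'$. Then $|u-\varphi|\le\pi/4$ and $|u'-u|\le\pi/4$. Split $S=S_<+S_>$ into its restrictions to $\varphi<\pi/2$ and $\varphi\ge\pi/2$. Since $S(\pi/2)=0$, the function $S_<$ is 1-Lipschitz, and $|\partial_\tau S_<(\varphi)|\le|\eta|$.

Where $\varphi\ge\pi/2$, one has $u\ge\pi/4$ and $|S|\le\varphi-\pi/2\le u-\pi/4$. In particular $u$ does not vanish there, so

$$
\partial_\tau S_>(\varphi)=\frac\eta u\,\partial_\theta S_>(\varphi)=\Big(\frac{S_>\eta}u\Big)'-S_>\Big[\frac{\eta'-\eta}u-\frac{\eta(u'-u)}{u^2}\Big].
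$$

In the first term, $|S|/u\le|S|/(|S|+\pi/4)\le2/3$. The second term is bounded by

$$
\frac{|S|}u\Big(1+\frac\pi{4u}\Big)[\eta]\le\Big(1-\frac{\pi^2}{16u^2}\Big)[\eta]\le[\eta].
$$

It does not overlap with the contribution of $S_<$. If $x\ge\pi$, only $S_>$ contributes and $u\ge3x/4$. Then $|S|/u\le2\pi/(3x)$ and $1+\pi/(4u)\le4/3$, which supplies the factor $w$. Integrating over $\tau$ proves (A10).

Equations (A9) and (A10) give

$$
\|T_a\varepsilon_1-T_a\varepsilon_0\|\le\Big(\frac12+\frac23\cdot\frac{3\sqrt3}{4\pi}\Big)\|\eta\|=\rho\|\eta\|.
$$

Thus Eqs. (3) have at most one solution, and the $n$th iterate lies within $\frac\pi4\rho^n$ of it.

We record two further consequences, with $C$ denoting absolute constants. One has $S(x)=g+g'$ with $g=x^{-1}\int_0^xS=O(w(x))$. Together with (A10), this gives, for every $\varepsilon\in\mathcal C$,

$$
S(x+\varepsilon)=g_1+g_2',\qquad|g_1|,|g_2|\le Cw(x). \tag{A11}
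$$

First, since $\mathcal K$, $|\mathcal K'|$ and $|\mathcal K''|$ are at most $e^{-|\theta|}/\pi$,

$$
[T_a\varepsilon](\lambda)\le Cv(a\lambda),\qquad v(x)=\frac{\ln(e+x)}{1+x}. \tag{A12}
$$

Second, for $c=1$ or $c=i$, the weight $\mu/(\mu+c)$ and its derivative in $\ln\mu$ are bounded by $\min(1,\mu)$. Also $\int_0^\infty\min(1,\mu)w(a\mu)\,\mathrm d\mu/\mu=\Theta(a)$. Rescaling $\mu$ and integrating by parts shows that the following integral converges for all $\Lambda>0$, with

$$
\Big|\int_0^\infty\frac{S(a\mu+\varepsilon)}{\mu+c\Lambda}\,\mathrm d\mu\Big|\le C\,\Theta(a\Lambda). \tag{A13}
$$

### III. Derivation of the integral equations

We return to the phases $\phi_\pm$ of Sec. I, and write $S_\pm=S(\phi_\pm)$. In the upper half-plane, define

$$
L(\zeta)=\ln[-i\beta(\zeta)]+(B+iA)\zeta^{3/2},\qquad h=\operatorname{Im}L,
$$

with $h\to\arg\zeta-\pi/2$ at the origin. Moving away from the origin, $\arg\beta$ jumps by $-\pi$ at each positive zero and by $+\pi$ at each negative zero. The counting of Sec. I therefore gives the following values.

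| $\arg\zeta$ | $0$ | $\pi/3$ | $2\pi/3$ | $\pi$ |
|---|---|---|---|---|
| $h$ | $-\varepsilon_+-S_+$ | $-\varepsilon_-$ | $\varepsilon_+$ | $\varepsilon_-+S_-$ |

By (A7) and (A8), $L$ tends to an element of $2\pi i\mathbb Z$ along every interior ray. So $\varepsilon_\pm$ are bounded, and hence so are the boundary values of $h$.

Since $\beta$ has finite order and real zeros, its Hadamard product shows that $|h|$ is bounded by a polynomial in $|\zeta|$. Subtract from $h$ the Poisson integral of its boundary values. The difference extends by odd reflection to a harmonic polynomial, its bounded isolated singularities being removable. It is bounded on every ray, so it vanishes. Therefore $h$ is bounded.

The variable $W=-i\zeta^{3/2}$ maps the sector $\pi/3<\arg\zeta<\pi$ onto the upper half-plane, and its bisector onto $W=i\lambda$. The two boundary values of $h$ on this sector add up to $S_-$. Poisson's formula at $W=i\lambda$ is then the first of Eqs. (3). Replacing $d$ by $-d$ gives the second. This proves existence, and shows that $\varepsilon_\pm\in\mathcal C$.

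The conjugate Poisson formula between $W=i$ and $W=i\Lambda$ gives

$$
\ln|U|-B-\operatorname{Re}L\big|_{W=i\Lambda}=-\frac1\pi\int_0^\infty(2\varepsilon_-+S_-)\Big[\frac\mu{\mu^2+1}-\frac\mu{\mu^2+\Lambda^2}\Big]\mathrm d\mu.
$$

Insert Eq. (3) for $\varepsilon_-$, and use

$$
\frac2\pi\int_0^\infty\frac{\mu^2\,\mathrm d\mu}{(\mu^2+\nu^2)(\mu^2+\Lambda^2)}=\frac1{\nu+\Lambda}.
$$

The term in $2\varepsilon_-$ becomes $-\pi^{-1}\int_0^\infty S_+(\nu)[(\nu+1)^{-1}-(\nu+\Lambda)^{-1}]\,\mathrm d\nu$. As $\Lambda\to\infty$, $\operatorname{Re}L$ tends to zero, and the integrals containing $\Lambda$ vanish by (A13). What remains is the real part of Eq. (4). Its imaginary part is Eq. (3) at $\lambda=1$. This proves the main result.

### IV. Error bounds

Let $\eta_\pm$ be the errors of the $n$th iterate. Equation (A10) and an integration by parts give

$$
|\ln U-\ln U_n|\le\frac5{3\pi}\int_0^\infty\min(1,\mu)\,\big\{w(A\mu)[\eta_+]+w(B\mu)[\eta_-]\big\}\frac{\mathrm d\mu}\mu. \tag{A14}
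$$

In terms of $\ell=\ln|U|$ and $\phi$, one has $P=\sin^2\phi/\cosh^2\ell$ and $|\nabla P|^2=4P(1-P)/\cosh^2\ell$. Hence $|\nabla P|\le\min(1,2|U|)$. Inserting $[\eta_\pm]\le\frac\pi4\rho^n$ in (A14) proves Eq. (6).

By (A12), one also has $[\eta_+]\le Cv(B\mu)$ and $[\eta_-]\le Cv(A\mu)$. Since $w\le Cv$, the braces in (A14) are at most $C\min\{\rho^n,v(R\mu)\}$. Integrating $v(R\mu)$ proves Eq. (9). Splitting the integral at $\mu=\max(1,\rho^{-2n}/R)$ and using $v(x)\le Cx^{-1/2}$ gives

$$
|\ln U-\ln U_n|\le C\rho^n\big[n+1+\max(0,-\ln R)\big].
$$

This proves Eq. (7) for $R\ge\pi/8$.

For $R<\pi/8$, consider each term of Eq. (4), with $a=A$ or $a=B$. On $\mu<\pi/(8a)$ the phase is at most $3\pi/8$, so $S\ge\pi/8$. The weight $\operatorname{Re}[\mu/(\mu+c)]$ is positive, and it is at least $1/2$ for $\mu\ge1$. The range $\mu>\pi/(8a)$ contributes $O(1)$, by (A11). Therefore $|U|,|U_n|\le CR^{1/8}$. The gradient bound then absorbs the logarithm, which completes the proof of Eq. (7).

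### V. Stückelberg fringes

**Jacobian.** Write $\{X,Y\}=\partial(X,Y)/\partial(d,k)$. Differentiating (A4) shows that

$$
\mathcal J=\frac{\{b_1,b_2\}}{1+b_1b_2}=\frac{\{b_2,b_0\}}{1+b_2b_0}=\frac{\{b_0,b_1\}}{1+b_0b_1}.
$$

The three denominators could vanish together only if $b_0=b_1=b_2=\pm i$, which contradicts (A4). So $\mathcal J$ is entire. It also satisfies $\mathcal J(\omega d,\omega k)=\omega\mathcal J(d,k)$.

Fix real $d$ and $k>0$. The entire function $\zeta\mapsto\mathcal J(\zeta d,\zeta k)$ is a quotient of functions of finite order, so it has finite order. On a ray with $|\arg\zeta|<\pi/3$, Eqs. (A7), (A8) and their complex conjugates give $b_1b_2\sim e^{2B\zeta^{3/2}}\to\infty$. Since (A7) is locally uniform in $\Omega$, Cauchy's estimates show that the first derivatives of $\ln b_1$ and $\ln b_2$ are $O(|\zeta|^{1/2})$. Hence $\mathcal J=O(|\zeta|)$ on this ray. By rotation, the same holds on all rays but three.

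The Phragmén-Lindelöf principle, applied in narrow sectors, then makes $\mathcal J$ a polynomial of degree at most one in $\zeta$. Near the origin, $b=k[\alpha(0)+\alpha'(0)d]$ up to cubic terms, and $\alpha(0)\alpha'(0)=-2\pi/\sqrt3$. Therefore

$$
\mathcal J=(\omega-\omega^2)\,\alpha(0)\alpha'(0)\,k=-2\pi ik.
$$

For real parameters, $\mathcal J=\{U,\bar U\}/(1+|U|^2)=-2\pi i\{\delta,\phi\}$. This proves Eq. (10).

**Global coordinates.** The map $(d,k)\mapsto(\delta,\phi)$ is smooth, because $U\ne0$ and $|\phi-A|\le\pi/4$. By Eq. (10), it is a local diffeomorphism into the open quadrant. We show that it is proper.

Take a sequence along which $(\delta,\phi)$ stays in a compact subset of the quadrant. Then $A\le\phi+\pi/4$ is bounded. Suppose that $B\to\infty$ along a subsequence. By (A12), $\phi-A\to0$, so $A$ stays away from zero. Equations (4) and (A13) then give $|U|\to\infty$, a contradiction. So $R$ is bounded, and hence so is $(d,k)$. Finally $k$ stays away from zero, since otherwise $U$ and $\delta$ would tend to zero.

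A proper local diffeomorphism between connected manifolds is a covering. The quadrant is simply connected, so the map is a diffeomorphism.

**Complete transfer.** If $P=1$, then $a_2(+\infty)=0$, so the physical solution is also recessive in $-\pi/3<\arg t<0$. It thus decays at both ends of the line $t=e^{-i\pi/6}y$. On this line, Eq. (1) reads

$$
\partial_y\psi=[(\bar\omega d-y^2)\sigma_z+\bar\omega k\sigma_x]\psi.
$$

Integrate the derivatives of $\psi^\dagger\sigma_z\psi$ and $\psi^\dagger\sigma_x\psi$ over $y$. With brackets denoting normalized expectation values on the line,

$$
\sqrt3\,k\langle\sigma_y\rangle=2\langle y^2\rangle+d,\qquad\sqrt3\,d\langle\sigma_y\rangle=-k.
$$

Hence $d^2+k^2=-2d\langle y^2\rangle$, which requires $d<0$. This proves law (ii).
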